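\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage{xcolor}
\usepackage{hyperref}

\definecolor{darkblue}{rgb}{0.0,0,0.7}
\newcommand{\newword}[1]{\textcolor{darkblue}{\textbf{\textit{#1}}}}
\newcommand{\lm}{\lambda}
\newcommand{\KX}{\overline{X}}
\newcommand{\groth}{\overline{s}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\threeone}{\mathbf{3}+\mathbf{1}}
\DeclareMathOperator{\sh}{sh}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title[Kromatic positivity from one determinant]{Grothendieck positivity of the Kromatic symmetric function from one determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kromatic symmetric function, Grothendieck polynomial, $P$-tableau, bialternant}
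\subjclass[2020]{05C15, 05E05}

\begin{document}

\begin{abstract}
The Kromatic symmetric function $\KX_G$ records the ways to give each vertex of a graph $G$ a nonempty set of colors, with no color shared across an edge. Crew, Pechenik, and Spirkl proved that if $G$ is the incomparability graph of a $(\threeone)$-free poset $P$, then the coefficients of $\KX_G$ in the symmetric Grothendieck functions count \emph{Grothendieck $P$-tableaux}.

We give a short proof of this theorem, starting from the definitions. We expand one determinant along its rows and observe that the unwanted terms add up to determinants with two equal rows. The proof uses no dual Grothendieck functions, Jacobi--Trudi identity, or sign-reversing involution. It does not assume Gasharov's Schur-positivity theorem, which it recovers in lowest degree.
\end{abstract}

\maketitle

\section{Introduction}

R.~Stanley's \emph{chromatic symmetric function} $X_G$ \cite{stanley} is the generating series for the proper colorings of a graph $G$. When $G$ is the incomparability graph of a $(\threeone)$-free poset $P$, V.~Gasharov \cite{gash} showed that the Schur coefficients of $X_G$ count \emph{$P$-tableaux}. For natural unit interval orders, there are also lattice-path proofs of Schur-positivity, due to A.~Paunov \cite{paunov} and I.~Siegl \cite{siegl}.

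In the $K$-theory of Grassmannians, the part of the Schur functions is played by the \emph{symmetric Grothendieck functions} $\groth_\lm$, which A.~Buch \cite{buch} described by set-valued tableaux. L.~Crew, O.~Pechenik, and S.~Spirkl \cite{CPS} made the parallel change to colorings and obtained the \emph{Kromatic symmetric function} $\KX_G$ (further studied in \cite{marberg,pierson,KP}). Their main theorem, Theorem~\ref{thm:main} below, says that for the graphs considered by Gasharov, the coefficient of $\groth_\lm$ in $\KX_G$ is the number of \emph{Grothendieck $P$-tableaux} of shape $\lm$.

The proof in \cite{CPS} extracts this coefficient by pairing $\KX_G$ with a dual Grothendieck function, expanded by the Jacobi--Trudi formula of A.~Lascoux--H.~Naruse \cite{LN}. The result is a signed count of pairs consisting of a permutation and an array, where the permutation controls both the row lengths and the allowed entries. A sign-reversing involution, checked in several cases, then cancels the non-tableaux. E.~Marberg \cite{marberg} adapted this argument to a $q$-analogue. One can also argue indirectly: write $\KX_G$ in terms of chromatic symmetric functions of clique blow-ups of $G$, apply Gasharov's theorem to each, and then apply C.~Lenart's expansion \cite{lenart} of Schur functions in the $\groth_\lm$. That route leaves the work to the proofs of two other theorems.

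Here we prove Theorem~\ref{thm:main} with a single cancellation and assume neither of those theorems. Our observation is that two features of the problem undo each other. Row $i$ of a Grothendieck $P$-tableau may end in a weakly increasing string of integers less than $i$, and such strings have generating series $(1-x)^{-(i-1)}$. Row $i$ of the bialternant formula for $\groth_\lm$ carries the factor $(1-x)^{i-1}$. Inside the determinant, therefore, all rows have the same generating series. We use this fact once to expand $\KX_G$ and once more to discard the non-tableaux. The only property of $\groth_\lm$ that the argument needs is the standard bialternant formula, and we include a proof of that as well.

Several ingredients are borrowed. Cutting two adjacent rows at a leftmost violation, and the way $(\threeone)$-freeness enters there, are Gasharov's ideas \cite{gash}; the \emph{flaws} at which we cut are those of \cite{CPS}. The product over colors in Equation~\eqref{eq:refined} comes from Stanley \cite{stanley2}. Multiplying by the Vandermonde determinant and cancelling alternants follows J.~Stembridge's proof \cite{stembridge} of the Littlewood--Richardson rule.

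{\bf The sections are arranged as follows.} Section~\ref{sec:background} fixes notation and recalls the bialternant formula. Section~\ref{sec:Kromatic} states and proves the theorem. Section~\ref{sec:special} reads off the results of Gasharov and Lenart from the proof.

\section{Background}\label{sec:background}

We let $\NN=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$, with $[0]=\emptyset$. All graphs and posets are finite.

\subsection{Partitions and symmetric Grothendieck functions}

A partition $\lm$ has size $|\lm|$ and $\ell(\lm)$ nonzero parts, and we pad it with zeros as needed. Diagrams are drawn in English notation, with the cell $(i,j)$ in row $i$ and column $j$. For a power series $f$ in $x_1,x_2,\dots$, we write $f(x_1,\dots,x_n)$ for the result of setting the remaining variables to zero.

A \newword{semistandard set-valued tableau} $T$ of shape $\lm$ puts a finite nonempty subset of $\NN$ in each cell of $\lm$. Each number must be at most every number in the cell to its right, and less than every number in the cell below. Let $x^T$ be the product of $x_k$ over all occurrences of numbers $k$ in $T$, and let $|T|$ be its degree. The \newword{symmetric Grothendieck function} \cite{buch} is the sum over these tableaux\footnote{The exponent is printed as $|T|-\ell(\lm)$ in the arXiv version of \cite{CPS}. The intended exponent, which makes the lowest-degree part equal to $s_\lm$, is the one used here.}
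\[
\groth_\lm=\sum_T(-1)^{|T|-|\lm|}x^T .
\]
Its lowest-degree part is the Schur function $s_\lm$, so expansions as (possibly infinite) linear combinations of the $\groth_\lm$ are unique. Clearly $\groth_\lm(x_1,\dots,x_n)=0$ if $\ell(\lm)>n$.

Let $\Delta_n=\prod_{1\le i<j\le n}(x_i-x_j)=\det(x_j^{n-i})_{i,j\in[n]}$. The following \newword{bialternant formula} is well known (see \cite{IN,matsumura}). We give the usual induction for completeness, and a reader who knows the formula may skip it.

\begin{lemma}\label{lem:bialt}
If $\ell(\lm)\le n$, then
\[
\Delta_n\,\groth_\lm(x_1,\dots,x_n)=\det\left(x_j^{\lm_i+n-i}(1-x_j)^{i-1}\right)_{i,j\in[n]}.
\]
\end{lemma}
\begin{proof}
For $n=1$, both sides are $x_1^{\lm_1}$. Let $n\geq 2$ and $t=x_n$. Put $\phi_i(m)=t^{\lm_i-m}(1-t)$ for $m>\lm_{i+1}$, and $\phi_i(m)=t^{\lm_i-m}$ for $m=\lm_{i+1}$.

Erasing every $n$ from a tableau of shape $\lm$ with numbers in $[n]$ leaves a tableau of some shape $\mu=(\mu_1,\dots,\mu_{n-1})$ with $\lm_{i+1}\le\mu_i\le\lm_i$. To go back, we put $\{n\}$ in each cell of $\lm/\mu$, and we may add $n$ to the last cell of row $i$ of $\mu$ exactly when $\mu_i>\lm_{i+1}$. Summing over these shapes $\mu$ gives
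\begin{equation}\label{eq:branch}
\groth_\lm(x_1,\dots,x_n)=t^{\lm_n}\sum_\mu\groth_\mu(x_1,\dots,x_{n-1})\prod_{i<n}\phi_i(\mu_i).
\end{equation}

Now let $f_i(x)=x^{\lm_i+n-i}(1-x)^{i-1}$. Summing a finite geometric series shows that, for $i<n$,
\[
(1-t)f_i(x)-t^{\lm_i-\lm_{i+1}+1}f_{i+1}(x)=(x-t)\sum_{m=\lm_{i+1}}^{\lm_i}\phi_i(m)\,x^{m+n-1-i}(1-x)^{i-1}.
\]
Replace row $i$ of $\det(f_i(x_j))$ by this combination, for $i=1,\dots,n-1$ in turn. The determinant is multiplied by $(1-t)^{n-1}$, and its last column becomes zero except for the bottom entry $t^{\lm_n}(1-t)^{n-1}$. Expand along that column and use linearity in the other rows. By induction, $\det(f_i(x_j))$ equals $\Delta_{n-1}\prod_{j<n}(x_j-t)=\Delta_n$ times the right side of Equation~\eqref{eq:branch}.
\end{proof}

\subsection{Posets and their incomparability graphs}

The \newword{incomparability graph} $I(P)$ of a poset $P$ has vertex set $P$, with an edge between each pair of incomparable elements. Its stable (that is, independent) sets are the chains of $P$. The poset is \newword{$(\threeone)$-free} if every element is comparable with, or equal to, some member of every three-element chain. This holds exactly when $I(P)$ is \newword{claw-free}, meaning that it has no induced $K_{1,3}$. We always take $P$ to be disjoint from $\NN$.

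\section{The Kromatic Symmetric Function}\label{sec:Kromatic}

\subsection{Main definitions}

Both definitions in this subsection are from \cite{CPS}.

\begin{definition}
A \newword{proper set coloring} $\kappa$ of a graph $G$ gives each vertex $v$ a finite nonempty set $\kappa(v)\subset\NN$, so that the two ends of each edge get disjoint sets. The \newword{Kromatic symmetric function} is the sum over these colorings
\[
\KX_G=\sum_\kappa\prod_{v\in V(G)}\prod_{j\in\kappa(v)}x_j .
\]
\end{definition}

\begin{definition}\label{def:tableau}
A \newword{Grothendieck $P$-tableau} of shape $\lm$ is a filling of $\lm$ by elements of $P\sqcup\NN$ in which
\begin{itemize}
\item the entries from $P$ occupy the diagram of a partition $\mu\subseteq\lm$, and each element of $P$ occurs at least once;
\item within $\mu$, rows strictly increase in $P$, and no entry is greater in $P$ than the entry directly below it; and
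\item within $\lm/\mu$, rows weakly increase, columns strictly increase, and the entries of row $i$ lie in $[i-1]$.
\end{itemize}
\end{definition}

\subsection{Words and arrays}

Fix a $(\threeone)$-free poset $P$. We call the elements of $P\sqcup\NN$ \newword{letters}, and write $a\prec b$ if
\[
a,b\in P\text{ and }a<_Pb,\qquad\text{or}\qquad a\in P\text{ and }b\in\NN,\qquad\text{or}\qquad a,b\in\NN\text{ and }a\le b.
\]
This relation is transitive. Note that $k\prec k$ for $k\in\NN$. The hypothesis on $P$ is used only in the next lemma.

\begin{lemma}\label{lem:31}
If $a\prec b\prec y$ and $a\not\prec d$, then $d\prec y$.
\end{lemma}
\begin{proof}
If $y$ or $d$ is an integer, then $y\prec d$ or $d\prec y$, and the former would give $a\prec d$. Otherwise, all four letters lie in $P$, so some $e\in\{a,b,y\}$ satisfies $d<_Pe$ or $d\ge_Pe$. In the first case, $d<_Py$. In the second, $d\ge_Pa$, which forces $d=a<_Py$.
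\end{proof}

Let $W_i$ be the set of finite, possibly empty, words $w=w_1\cdots w_m$ in the letters $P\sqcup[i-1]$ with $w_1\prec\dots\prec w_m$. For a letter $b$, let $W_i^b$ consist of the words in $W_i$ all of whose letters $y$ satisfy $b\prec y$. Take commuting variables $u_p$ for $p\in P$. We write $|w|$ for the length of $w$, and $u^w$ for the product of $u_p$ over the letters $p\in P$ of $w$. Set
\[
F_i(x)=(1-x)^{i-1}\sum_{w\in W_i}u^wx^{|w|}\qquad\text{and}\qquad F_i^b(x)=(1-x)^{i-1}\sum_{w\in W_i^b}u^wx^{|w|}.
\]
In particular, $F_1$ is the generating polynomial of the chains of $P$.

\begin{lemma}\label{lem:rows}
For every $i\in\NN$, we have $F_{i+1}=F_i$. If $b\prec i$, then also $F_{i+1}^b=F_i^b$.
\end{lemma}
\begin{proof}
The words of $W_{i+1}$ arise, once each, by appending any number of copies of $i$ to a word of $W_i$. If $b\prec i$, the same is true of $W_{i+1}^b$ and $W_i^b$. Appending multiplies the sum over words by $(1-x)^{-1}$, which cancels the additional factor $1-x$.
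\end{proof}

An \newword{array} with $n$ rows is any tuple $A=(A_1,\dots,A_n)\in W_1\times\dots\times W_n$. We put $u^A=\prod_iu^{A_i}$ and write the $j$th letter $a_{ij}$ of $A_i$ in the cell $(i,j)$. An occupied cell $(i,j)$ with $i\ge2$ is a \newword{flaw} if the cell above it is unoccupied or if $a_{ij}\prec a_{i-1,j}$.

The row lengths of a flawless array form a partition $\sh(A)$. Within such a shape, having no flaws means that no element of $P$ lies directly below an integer or a larger element of $P$, and that integers strictly increase down columns. So the flawless arrays that contain every element of $P$ are exactly the Grothendieck $P$-tableaux with at most $n$ rows.

\subsection{Grothendieck positivity}

\begin{theorem}[Crew--Pechenik--Spirkl \cite{CPS}]\label{thm:main}
Let $P$ be a poset whose incomparability graph $G$ is claw-free, and let $g_\lm$ be the number of Grothendieck $P$-tableaux of shape $\lm$. Then
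\[
\KX_G=\sum_\lm g_\lm\,\groth_\lm .
\]
In particular, $\KX_G$ is Grothendieck-positive.
\end{theorem}

\begin{proof}
Fix $n\in\NN$. We will show that
\begin{equation}\label{eq:refined}
\prod_{j=1}^nF_1(x_j)=\sum_{A\text{ flawless}}u^A\,\groth_{\sh(A)}(x_1,\dots,x_n),
\end{equation}
where all arrays have $n$ rows. We work in the integral domain $\mathbb{Z}[u_p:p\in P]\llbracket x_1,\dots,x_n\rrbracket$. All sums over arrays converge there, since only finitely many arrays have a given number of letters.

To see that this suffices, note that a term on the left chooses a stable set of $G$ to receive each color $j\in[n]$. The choice is a proper set coloring exactly when every $u_p$ occurs. Discard from both sides the monomials that omit some $u_p$, and then set every $u_p=1$. What remains is $\KX_G(x_1,\dots,x_n)=\sum_\lm g_\lm\groth_\lm(x_1,\dots,x_n)$, and $n$ is arbitrary.

\smallskip\noindent\emph{Expansion.}
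For an array $A$, let
\[
D(A)=\det\left(u^{A_i}x_j^{|A_i|+n-i}(1-x_j)^{i-1}\right)_{i,j\in[n]}.
\]
By Lemma~\ref{lem:rows} and linearity in each row,
\[
\Delta_n\prod_{j=1}^nF_1(x_j)=\det\left(x_j^{n-i}F_1(x_j)\right)=\det\left(x_j^{n-i}F_i(x_j)\right)=\sum_AD(A).
\]
If $A$ is flawless, then $D(A)=\Delta_n\,u^A\,\groth_{\sh(A)}(x_1,\dots,x_n)$ by Lemma~\ref{lem:bialt}. So Equation~\eqref{eq:refined} will follow once we know that the arrays with flaws contribute zero.

\smallskip\noindent\emph{Cancellation.}
Suppose that $A$ has a flaw. Read the columns from left to right, each from bottom to top. Let $(r,c)$ be the first flaw met, and put $b=a_{rc}$. If $c>1$, then $(r,c-1)$ is not a flaw, so $a_{r-1,c-1}$ exists and $a_{r,c-1}\not\prec a_{r-1,c-1}$. Hence we can write
\[
A_{r-1}=\alpha v\quad\text{and}\quad A_r=\beta w,\qquad\text{where }|\alpha|=c-1\text{ and }|\beta|=c.
\]
Group the arrays with flaws into classes, according to $r$, $c$, $\alpha$, $\beta$, and the rows other than $r-1$ and $r$.

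We claim that, on the class of $A$, the pair $(v,w)$ ranges over exactly $W_{r-1}^b\times W_r^b$. It always lies in this set, because $(r,c)$ is a flaw and $\beta$ ends in $b$. Conversely, take any $(v,w)$ in this set. Then $\beta w\in W_r$. For $\alpha v\in W_{r-1}$, there is something to check only if $\alpha$ and $v$ are both nonempty. In that case $a_{r,c-1}\prec b\prec v_1$ and $a_{r,c-1}\not\prec a_{r-1,c-1}$, so Lemma~\ref{lem:31} gives $a_{r-1,c-1}\prec v_1$, as required. The resulting array has a flaw at $(r,c)$. It has no earlier flaw, since it agrees with $A$ to the left of column $c$, and in column $c$ from row $r$ downward. This proves the claim.

By the claim and linearity in rows $r-1$ and $r$, the sum of $D$ over the class is a single determinant, in which these two rows have $j$th entries
\[
u^\alpha\,x_j^{c+n-r}F_{r-1}^b(x_j)\qquad\text{and}\qquad u^\beta\,x_j^{c+n-r}F_r^b(x_j).
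\]
Since $b\in P\sqcup[r-1]$, we have $b\prec r-1$, so $F_{r-1}^b=F_r^b$ by Lemma~\ref{lem:rows}. After factoring out $u^\alpha$ and $u^\beta$, the two rows are equal. Thus every class contributes zero.
\end{proof}

\begin{example}
Let $n=2$, and consider the class with $(r,c)=(2,1)$ and $b=1$. Its arrays have an empty first row and a second row made of $m\ge1$ copies of $1$. Their total contribution telescopes:
\[
\sum_{m\ge1}\det\begin{pmatrix}x_1&x_2\\x_1^m(1-x_1)&x_2^m(1-x_2)\end{pmatrix}=\det\begin{pmatrix}x_1&x_2\\x_1&x_2\end{pmatrix}=0.
\]
The $m$th term has degree $m+2$, so no two terms are negatives of each other. The class cancels as a whole, and not in pairs.
\end{example}

\section{Special cases}\label{sec:special}

Neither of the following results was used above, and both are contained in Equation~\eqref{eq:refined}.

\subsection{Gasharov's theorem}
The part of $\KX_G$ of degree $|P|$ is $X_G$. A Grothendieck $P$-tableau has at least $|P|$ cells, with equality exactly when it contains each element of $P$ once and no integers. These are Gasharov's $P$-tableaux, so the lowest-degree part of Theorem~\ref{thm:main} is the Schur expansion of $X_G$ from \cite{gash}.

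\subsection{Lenart's expansion}
Let $f_{\lm/\mu}$ count the fillings of $\lm/\mu$ that satisfy the last condition of Definition~\ref{def:tableau}, and take $P$ to be a chain. By the dual Cauchy identity \cite[Theorem~7.14.3]{EC2}, the left side of Equation~\eqref{eq:refined} is
\[
\prod_{p,j}(1+u_px_j)=\sum_\mu s_{\mu^{\mathsf T}}(u)\,s_\mu(x_1,\dots,x_n),
\]
where $\mu^{\mathsf T}$ is the transpose of $\mu$. On the right side, the entries from $P$ form the transpose of a semistandard tableau, so that side equals $\sum_{\mu\subseteq\lm}s_{\mu^{\mathsf T}}(u)\,f_{\lm/\mu}\,\groth_\lm(x_1,\dots,x_n)$. Comparing coefficients of $s_{\mu^{\mathsf T}}(u)$ for $|P|\ge\mu_1$ gives Lenart's formula \cite{lenart}
\[
s_\mu=\sum_{\lm\supseteq\mu}f_{\lm/\mu}\,\groth_\lm .
\]

\end{document}
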